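# The critical phase shift for interactions of three-dimensional solitons in the cubic-quintic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two identical solitons of the three-dimensional (3D) cubic-quintic nonlinear Schrödinger equation (NLSE) are released at rest, at distance $d$ and with phase shift $\varphi$. Simulations by Burlak and Malomed showed merger at small $\varphi$ and asymmetric rebound at larger $\varphi$, but left the critical phase undetermined. Here it is proved for the full NLSE that the phase separating contact, at a prescribed large distance, from rebound is sharp and proportional to $d^{\mu}e^{-\sigma\sqrt K d}$, where $K$ is the propagation constant. The exponents are explicit. The result holds under a slope condition on the soliton norm, which broad solitons satisfy. Above the threshold, the closest approach, the outgoing velocity and the transferred norm are found to leading order. It is also proved that in-phase flat-top solitons remain bound for all time.

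**Solitons with nearly equal phases attract each other, but the attraction undermines itself. Norm flows toward the soliton that is ahead in phase, this soliton then rotates faster, and the growing mismatch eventually reverses the force. This work calculates the amplification, with rigorous control of the radiation. For distant solitons an exponentially small mismatch is enough to prevent contact. The asymmetry of the outgoing pair increases as the mismatch is lowered toward its critical value.**

## I. Introduction

A defocusing quintic term arrests the collapse of the cubic NLSE and supports stable 3D solitons. Burlak and Malomed [1] simulated pairs of them with $K=0.062$ and $d=10$. The solitons merged at $\varphi=0$ and $\pi/4$, separated with unequal norms at $\varphi=\pi/2$, and separated symmetrically at $\varphi=\pi$. The asymmetry was explained qualitatively, following Ref. [2], and finding the critical phase was left open. Phase-controlled coalescence has recently been simulated in 2D as well [3].

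Formal equations for weakly overlapping solitons go back to Karpman and Solov'ev [4]. Zhu and Yang [5] derived the limit system used below for general 1D nonlinearities. They observed fractal scattering when its parameter, called $\kappa$ here, exceeds $1$, and none when $\kappa<1$.

The closest rigorous work is that of Holmer and Lin [6], who treated the 1D cubic equation with $\varphi=0$ or $\pi$. Nguyen [7] constructed special pairs with logarithmic separation, and Moutinho [8] described slow 1D collisions of opposite solitons. In these works parity prevents any exchange of norm. The stability theorem of Martel, Merle and Tsai [9] requires large relative velocities and no interaction.

The objective of this work is to treat all phase shifts in 3D, down to exponentially small ones, and to locate the threshold. The proof uses a symplectic decomposition as in Ref. [6] and localized norms and momenta as in Ref. [9]. The main task is to follow a very small asymmetry over an unbounded range of interaction strengths, while the bound on the radiation may exceed the asymmetry's contribution to the energy.

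The model is formulated in Section II. Section III contains the threshold law and its proof, Section IV treats in-phase solitons for all time, and Section V concludes.

## II. The model

The equation is
$$
i\Psi_t+\nabla^2\Psi+f(\Psi)=0,\qquad f(\Psi)=(|\Psi|^2-|\Psi|^4)\Psi,\qquad x\in\mathbb R^3. \tag{1}
$$
Write $u\cdot v=\operatorname{Re}(u\bar v)$, $\langle u,v\rangle=\int u\cdot v$, $\|u\|=\|u\|_{H^1}$ and $F(u)=|u|^4/4-|u|^6/6$. The real differential of $f$ is $f'$. The following known facts are used.

(i) Equation (1) is globally well posed in $H^1$ and preserves higher Sobolev regularity. It conserves the norm $\int|\Psi|^2$, the momentum, and $H=\int(|\nabla\Psi|^2-2F(\Psi))$ [10,11].

(ii) For $0<K<3/16$ there is a unique positive radial solution of $KU=\nabla^2U+f(U)$, denoted $U_K$. It is smooth in $K$ and nondegenerate, with Morse index one [11,12]. The radial equation gives
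$$U_K=Ae^{-\sqrt K|x|}/|x|+O(e^{-2\sqrt K|x|}),\qquad A>0,$$
and this expansion can be differentiated in $x$. Derivatives in $x$ and $K$ decay at every rate below $\sqrt K$.

(iii) Let $N(K)=\int U_K^2$. If $N'(K)>0$, then $\mathcal L=-\nabla^2+K-f'(U_K)$ is $H^1$-coercive on functions that are axisymmetric about the $x_1$ axis and orthogonal to $U_K$, $x_1U_K$, $i\partial_KU_K$, $i\partial_1U_K$ [13]. By a partition of unity, the same holds for two distant solitons with the conditions imposed at each [9].

(iv) As $K\to3/16$, there is $n_1>0$ such that [12]
$$
N(K)\simeq n_1(3/16-K)^{-3},\qquad N'(K)\simeq3n_1(3/16-K)^{-4}. \tag{2}
$$
Here and below, $\simeq$ means that the ratio tends to $1$.

Fix $K$, write $N=N(K)$ and $N'=N'(K)$, and assume
$$
0<\kappa<1,\qquad \kappa:=\frac{N}{2KN'}. \tag{3}
$$
Equivalently, $N(K)/\sqrt K$ has positive slope. By (2), this holds on an interval ending at $K=3/16$. Define
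$$
\sigma=\frac{\sqrt{1+8\kappa}-1}{4},\quad \mu=\frac{\sigma}{\sqrt{1+8\kappa}},\quad \Theta(q)=q^\mu e^{-\sigma q},\quad V(q)=\frac{32\pi A^2K^{3/2}}{N}\frac{e^{-q}}{q}. \tag{4}
$$
Then $2\sigma^2+\sigma=\kappa$ and $0<\sigma<1/2$. The function $\Theta$ decreases for $q\ge1$.

The input is that of Ref. [1]. With $\mathbf e=(1,0,0)$ and $0\le\varphi\le\pi$,
$$
\Psi_0=e^{-i\varphi/2}U_K(x+d\mathbf e/2)+e^{i\varphi/2}U_K(x-d\mathbf e/2). \tag{5}
$$
The solution is axisymmetric. Decompose it as
$$
\Psi=P_1+P_2+\eta,\qquad P_j=e^{i\Gamma_j}U_j,\qquad U_j=U_{K_j}(x-z_j\mathbf e),\qquad \Gamma_j=\gamma_j+\beta_js_j, \tag{6}
$$
where $s_j=x_1-z_j$. Require $\langle\eta,e^{i\Gamma_j}\zeta\rangle=0$ for
$$\zeta\in\{U_j,\ s_jU_j,\ i\partial_KU_j,\ i\partial_1U_j\},\qquad j=1,2.$$
Since $N'\neq0$, the implicit function theorem gives $C^1$ parameters while $\Psi$ stays near a well-separated pair. Initially $\eta=0$. Put
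$$
r=z_2-z_1,\quad q=\sqrt K\,r,\quad D=\sqrt K\,d,\quad\theta=\gamma_2-\gamma_1,
$$
$$
\varepsilon=\sum_j(|K_j-K|+|\beta_j|),\qquad X(t)=\max_{0\le t'\le t}V(q(t')).
$$
The *two-soliton regime* holds on $[0,T]$ if (6) exists there with $\varepsilon\le X^{1/3}$ and $\|\eta\|\le X^{2/3}$. The signed symmetry-breaking measure is
$$\Delta=\frac{N(K_2)-N(K_1)}{N(K_2)+N(K_1)}.$$

## III. Contact and rebound of three-dimensional solitons

### A. The critical phase shift and symmetry breaking

Let $R$ be a scaled contact distance. With the constant $B=B(\kappa)>0$ defined in (22), set
$$
\boxed{\ \varphi_{\rm cr}=B\left(\frac DR\right)^{\mu}e^{-\sigma(D-R)}.\ } \tag{7}
$$

**Theorem 1.** *Assume (3). For every $\nu\in(0,1)$ there are $R_0,c>0$ such that the following holds whenever $R\ge R_0$ and $D\ge R+R_0$.*

*(a) If $\varphi\le(1-\nu)\varphi_{\rm cr}$, the two-soliton regime lasts until a time at which $q=R$.*

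*(b) If $(1+\nu)\varphi_{\rm cr}\le\varphi\le\pi$, it lasts on an interval $[0,T]$ on which $q>R$, with $\dot q(T)>0$ and $q(T)\ge e^{cR}$.*

The distance $R$ may be kept fixed as $d\to\infty$.

**Theorem 2.** *Assume (3). Consider a sequence of inputs with $\varphi/\Theta(D)\to\infty$ and $\varphi\to\varphi_0\in[0,\pi]$. There are constants $c,b_0,b_1>0$ and $b_2\ge0$, depending only on $K$ and $\varphi_0$, with the following property. Eventually the two-soliton regime holds on an interval $[0,T]$, where $q_*=\min_{[0,T]}q\to\infty$, $q(T)=e^{cq_*}$, and*
$$
\Theta(q_*)\simeq b_0\frac{\Theta(D)}\varphi,\qquad \dot r(T)\simeq b_1\sqrt{V(q_*)},\qquad \Delta(T)=(b_2+o(1))\sqrt{V(q_*)}. \tag{8}
$$
*One has $b_2>0$ unless $\varphi_0=\pi$. If $\varphi_0=0$, then $b_0=B$ and $b_1=4\sqrt{\kappa K}\,b_2$.*

Thus the soliton that is ahead in phase leaves with the larger norm. For $\varphi\to0$ and $\lambda=\varphi/\Theta(D)\to\infty$, eliminating $q_*$ from (8) gives
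$$
\Delta(T)\simeq C(K)\,\lambda^{-1/(2\sigma)}(\ln\lambda)^{-(\sigma+\mu)/(2\sigma)},\qquad \dot r(T)\simeq4\sqrt{\kappa K}\,\Delta(T). \tag{9}
$$
In this regime the outcome depends on $d$ and $\varphi$ only through $\lambda$.

### B. Equations of motion with controlled errors

Fix $0<a\le1/24$ so small that $\rho:=1/2-4a>\sigma$. Write $\bar V=V(q)^{1-a/2}$.

**Lemma 1.** *Suppose that $X$ is sufficiently small on $[0,T]$ and*
$$
\varepsilon\le X^{1/2-a},\qquad\|\eta\|^2\le X^{3/2-4a},\qquad q\le X^{-a}. \tag{10}
$$
*Then there are $C^1$ functions $p,\Omega$, vanishing at $t=0$, such that*
$$
K_{2,1}=K\pm\tfrac12\Omega+O(X^{1-2a}),\qquad\beta_{2,1}=\pm\frac{p}{4\sqrt K}+O(X^{1-2a}), \tag{11}
$$
$$
\begin{aligned}
\dot q&=p+O(X^{1-2a}),&\dot p&=V'(q)\cos\theta+O(\mathfrak r),\\
\dot\theta&=\Omega+O(X^{1-2a}),&\dot\Omega&=\kappa V(q)\sin\theta+O(\mathfrak r),
\end{aligned}\tag{12}
$$
*where $\mathfrak r=\|\eta\|^2/q+\bar VX^{1/2-a}\lesssim X^{1+\rho}$. Moreover,*
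$$
\|\eta(t)\|^2\lesssim X(t)^{3/2-3a}+\int_0^t\Big[(|p|+|\Omega|)\frac{\|\eta\|^2}{q}+\bar VX^{1-2a}\Big]dt'. \tag{13}
$$
*The constants depend only on $K$ and $a$.*

*Proof.* **Overlap integrals.** Let $e_j=\exp[-(1-a/8)\sqrt K|x-z_j\mathbf e|]$. Up to a constant, $e_j$ bounds $P_j$ and the derivatives of it used below, including those in the parameters. Every Lebesgue norm of $e_1e_2$ is $O(\bar V)$.

Put $P=P_1+P_2$ and $I=f(P)-f(P_1)-f(P_2)$. Since $f$ is a polynomial,
$$
|I|+|\nabla I|\lesssim e_1e_2,\qquad I=f'(P_1)P_2+f'(P_2)P_1+O(e_1^2e_2^2).
$$
Let $w(r)=\int f(U_K(x))U_K(x-r\mathbf e)\,dx$, and let $\mathcal G=e^{-\sqrt K|x|}/(4\pi|x|)$. We have $U_K=\mathcal G*f(U_K)$. Also, $U_K-4\pi A\mathcal G$ is locally integrable and decays at rate $2\sqrt K$, while $f(U_K)$ decays at rate $3\sqrt K$. Hence
$$
w(r)=4\pi A\,U_K(r\mathbf e)+O(e^{-2q})=\frac{N}{8K}V(q)+O(e^{-2q}), \tag{14}
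$$
and the same holds after one differentiation. In an overlap integral, replacing $(K_j,\beta_j)$ by $(K,0)$ costs $O(\varepsilon\bar V)$.

**Modulation equations.** Direct calculation gives
$$
\Phi_j:=i\partial_tP_j+\nabla^2P_j+f(P_j)=e^{i\Gamma_j}\big[-m_j^\gamma U_j-\dot\beta_js_jU_j+i\dot K_j\partial_KU_j-im_j^z\partial_1U_j\big],
$$
where $m_j^\gamma=\dot\gamma_j-K_j-\beta_j\dot z_j+\beta_j^2$ and $m_j^z=\dot z_j-2\beta_j$. Let $m$ be the largest modulus of these eight coefficients. With $f_1=f(P+\eta)-f(P)$ and $f_2=f_1-f'(P)\eta$,
$$
\eta_t=i(\nabla^2\eta+f_1+I+\Phi_1+\Phi_2),\qquad\|f_2\|_{L^1}\lesssim\|\eta\|^2. \tag{15}
$$

Differentiate $\langle\eta,e^{i\Gamma_j}\zeta\rangle=0$. The leading term linear in $\eta$ is $\langle\eta,e^{i\Gamma_j}\mathcal L_j(i\zeta)\rangle$, where $\mathcal L_j$ is the operator in (iii) at $U_j$. For the four choices of $\zeta$, the function $\mathcal L_j(i\zeta)$ equals $0$, $-2i\partial_1U_j$, $U_j$, $0$. This term therefore vanishes, leaving
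$$
\langle i\Phi_j,e^{i\Gamma_j}\zeta\rangle=-\langle i(I+f_2),e^{i\Gamma_j}\zeta\rangle+O\big((\bar V+\|\eta\|)m+\bar V\|\eta\|\big). \tag{16}
$$
The four left sides are $-\dot K_jN'/2$, $-m_j^zN/2$, $-m_j^\gamma N'/2$ and $\dot\beta_jN/2$, with $N,N'$ evaluated at $K_j$. Thus $m\lesssim\bar V+\|\eta\|^2$. Since $\|\eta\|\le1/q$ by (10), the error in (16) is $O(\mathfrak r)$.

**Local norms and momenta.** Let $\mathcal A$ be either $1$ or $-i\partial_1$. Then $\mathcal AP_j$ is a real combination of the functions $e^{i\Gamma_j}\zeta$. The conservation laws give $\langle\mathcal AP_j,i(\nabla^2P_j+f(P_j))\rangle=0$. Therefore (16) yields
$$
\tfrac12\tfrac d{dt}\langle\mathcal AP_j,P_j\rangle=\langle\mathcal AP_j,i(I+f_2)\rangle+O(\mathfrak r).
$$
The term containing $f_2$ has size $\|\eta\|^2$ and lacks the factor $1/q$, so it must be removed.

Take a smooth step $\chi$, equal to $0$ below $-1/4$ and $1$ above $1/4$. Set
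$$
\chi_2=\chi\Big(\frac{x_1-(z_1+z_2)/2}{r}\Big),\qquad\chi_1=1-\chi_2,\qquad\mathcal A_j=\tfrac12(\chi_j\mathcal A+\mathcal A\chi_j).
$$
The derivatives of $\chi_j$ are $O(1/q)$. Integration by parts in (15) gives
$$
\tfrac12\tfrac d{dt}\langle\mathcal A_j\eta,\eta\rangle=\langle\chi_j\mathcal A\eta,if_1\rangle+O(\mathfrak r).
$$

The function $\mathcal R=F(P+\eta)-F(P)-f(P)\cdot\eta$ has gradients $f_1$ in $\eta$ and $f_2$ in $P$. Its gauge invariance and the chain rule give
$$
\eta\cdot if_1+P\cdot if_2=0,\qquad\partial_1\eta\cdot f_1+\partial_1P\cdot f_2=\partial_1\mathcal R.
$$
As $\|\mathcal R\|_{L^1}\lesssim\|\eta\|^2$, it follows that
$$\langle\chi_j\mathcal A\eta,if_1\rangle=-\langle\chi_j\mathcal AP,if_2\rangle+O(\|\eta\|^2/q).$$
Since $|\mathcal AP_j-\chi_j\mathcal AP|\lesssim e^{-q/5}$, the two terms containing $f_2$ cancel up to $O(\mathfrak r)$.

Let $l\ne j$. The symmetry of $f'$ and the identity $f'(P_j)(i\mathcal AP_j)=i\mathcal Af(P_j)$ now give
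$$
\tfrac12\tfrac d{dt}\big[\langle\mathcal AP_j,P_j\rangle+\langle\mathcal A_j\eta,\eta\rangle\big]=-\langle i\mathcal Af(P_j),P_l\rangle+O(\mathfrak r). \tag{17}
$$
Call the bracket $\mathcal N_j$ when $\mathcal A=1$, and $\mathcal P_j$ when $\mathcal A=-i\partial_1$. Then
$$
\dot{\mathcal N}_{2,1}=\pm2w\sin\theta+O(\mathfrak r),\qquad\dot{\mathcal P}_{2,1}=\pm2w'\cos\theta+O(\mathfrak r).
$$
Define
$$\Omega=(\mathcal N_2-\mathcal N_1)/N',\qquad p=2\sqrt K(\mathcal P_2-\mathcal P_1)/N.$$
By (14), these satisfy the two right-hand equations in (12).

The conserved total norm and momentum equal $\mathcal N_1+\mathcal N_2+O(\bar V)$ and $\mathcal P_1+\mathcal P_2+O(\bar V)$. Hence $\mathcal N_1+\mathcal N_2-2N$ and $\mathcal P_1+\mathcal P_2$ are $O(X^{1-a/2})$. Together with $\varepsilon^2+\|\eta\|^2\lesssim X^{1-2a}$, this proves (11). The bound on $m$ gives the remaining equations in (12).

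**The remainder.** Expand the conserved action $S=H+K\int|\Psi|^2$ about $P$. By orthogonality, the linear term is $-2\langle I,\eta\rangle=O(\bar V\|\eta\|)$. By (iii), the higher terms together are at least $c\|\eta\|^2$.

Along the soliton family, $dH/dK_j=-K_jN'(K_j)$. Consequently,
$$
S(P)=2S(U_K)+\sum_j\Big[N\beta_j^2-\frac{N'}2(K_j-K)^2\Big]-2w\cos\theta+O(\varepsilon^3+\varepsilon\bar V+\bar V^2). \tag{18}
$$
By (11), this equals $2S(U_K)+Nh/(4K)+O(X^{3/2-3a})$, where
$$h=\frac{p^2}2-\frac{\Omega^2}{2\kappa}-V(q)\cos\theta.$$
Thus $\|\eta(t)\|^2\lesssim|h(t)-h(0)|+X^{3/2-3a}$. The main terms of (12) cancel in $\dot h$, so
$$|\dot h|\lesssim(|p|+|\Omega|)\mathfrak r+VX^{1-2a}.$$
Since $|p|+|\Omega|\lesssim X^{1/2-a}$, integration proves (13). ∎

### C. Symmetry breaking in the limit system

Near a large reference distance $Q$, put $y=q-Q$ and $\tau=t\sqrt{V(Q)}$. The limit of (12) is the system of Ref. [5]:
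$$
y_{\tau\tau}=-W\cos\theta,\qquad\theta_{\tau\tau}=\kappa W\sin\theta,\qquad W=e^{-y}. \tag{19}
$$
In this subsection $p=y_\tau$ and $\Omega=\theta_\tau$. The system conserves $h=p^2/2-\Omega^2/(2\kappa)-W\cos\theta$. Let $G=p\Omega+W\sin\theta$.

**Lemma 2.** *Let $0<\kappa<1$. If $0<\theta<\pi$, $\Omega>0$ and $G>0$ at some time $\tau_0$, then the solution exists for all later times, and $p\to p_\infty>0$, $\Omega\to\Omega_\infty>0$.*

*Proof.* One finds $G_\tau=(\kappa-1)pW\sin\theta$. While $\Omega>0$, the quantities $J=G\Omega^{1/\kappa-1}$ and $Z=W\Omega^{-1/\kappa}$ therefore satisfy
$$
J_\tau=(1-\kappa)\Omega^{1/\kappa-2}W^2\sin^2\theta\ge0,\qquad Z_\tau=-J\Omega^{-1/\kappa}Z<0. \tag{20}
$$

As long as $\theta<\pi$, $\Omega$ increases and $\cos\theta\le C\sin\theta$. Hence $p_\tau\ge-C\Omega_\tau$, and two integrations give $y\ge-C(1+\tau-\tau_0)$. This excludes blow-up, so $\theta$ reaches $\pi$ at a finite time $\tau_1$.

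Afterwards, while $\Omega>0$,
$$\Omega^{1-1/\kappa}\,\frac{d\Omega}{d\theta}=\kappa Z\sin\theta.$$
Since $Z$ is positive and decreasing, $\int_\pi^\theta Z\sin\theta'\,d\theta'\le0$. Thus $\Omega\le\Omega(\tau_1)$, and $W=Z\Omega^{1/\kappa}$ is bounded. Conservation of $h$ then bounds $p$, and hence $G$. It follows that $\Omega^{1/\kappa-1}=J/G$ is bounded away from zero, so the solution is global.

By (20), $Z$ and $W$ decay exponentially. Therefore $p$ and $\Omega$ converge, with $\Omega_\infty>0$ and $p_\infty\Omega_\infty=\lim J\Omega^{1-1/\kappa}>0$. ∎

An orbit $\mathcal O(\varphi_0)$ is now assigned to each $\varphi_0\in[0,\pi]$.

For $\varphi_0>0$, it starts at rest at $y=0$, $\theta=\varphi_0$. If $\varphi_0<\pi$, Lemma 2 applies at any small positive time. If $\varphi_0=\pi$, then $e^y=\cosh^2(\tau/\sqrt2)$, so $p_\infty=\sqrt2$ and $\Omega_\infty=0$.

For $\varphi_0=0$, consider approaching solitons and put $\psi=\Omega/|p|$ and $Y=p^2/(2W)$. With primes denoting $-d/dy$, system (19) becomes the case $\ell=1$ of
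$$
\theta'=\psi,\qquad\psi'=\frac{\kappa\sin\theta-\ell\psi\cos\theta}{2Y},\qquad Y'=\ell(\cos\theta-Y). \tag{21}
$$
The equilibrium $(0,0,1)$ describes in-phase attraction. Its eigenvalues are $\sigma$, $-\sigma-1/2$ and $-1$. By the unstable manifold theorem, exactly one solution tends to it as $y\to+\infty$ with $e^{\sigma y}\theta\to1$. Let $\mathcal O(0)$ be the corresponding orbit of (19).

On this orbit $h=0$, so $p_\infty=\Omega_\infty/\sqrt\kappa$ once escape is known. For large $y$ on its incoming part, $\theta$ and $\Omega$ are positive and
$$G=W(\sin\theta-2Y\psi)\simeq(1-2\sigma)W\theta>0.$$
Lemma 2 therefore applies.

Each orbit has a finite minimum $y_*(\varphi_0)$ of $y$. Define
$$
C_\sigma=\frac{\sqrt\pi\,\Gamma(2\sigma+\frac12)}{\Gamma(\sigma+\frac12)^2},\qquad B=\frac{e^{-\sigma y_*(0)}}{C_\sigma}. \tag{22}
$$

### D. From release to contact or rebound

The proofs proceed along sequences of inputs for which the smallest distance considered tends to infinity. Assumptions (10) hold strictly at $t=0$ and are propagated by continuity.

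In Stages 1–3 below, (12) will give
$$
|p|+|\Omega|\lesssim X^{1/2},\qquad q\lesssim|\ln X|,\qquad\int_0^tX^b\,dt'\lesssim X(t)^{b-1/2}\quad(b>1/2).
$$
Indeed, Stages 1 and 3 occupy bounded intervals of rescaled time, and in Stage 2 the speed is comparable to $\sqrt V$.

With these bounds, (13) shows that $M=\sup\|\eta\|^2/X^{3/2-3a}$ satisfies $M\lesssim1+M/\min q$. Hence $M\lesssim1$. Also, (11) gives $\varepsilon\lesssim X^{1/2}$. All three assumptions (10) are thus strictly improved during these stages.

Stages 1 and 2 are needed only when $\varphi\to0$. Set
$$\Lambda=C_\sigma\varphi/\Theta(D),\qquad\xi=D-q.$$
In these stages $\psi=\Omega/|p|$, $Y=p^2/(2V)$, and primes denote $d/d\xi$.

**Stage 1: release.** Fix a large $L$ and put $\tau=t\sqrt{V(D)}$. The rescaled errors in (12) are $O_L(V(D)^\rho)$. Until $\xi=L$, the function $\xi$ therefore converges to the solution $e^\xi=\sec^2(\tau/\sqrt2)$ of $\xi_{\tau\tau}=e^\xi$.

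Gronwall's inequality for the $(\theta,\Omega)$ equations gives, at $\xi=L$,
$$(\theta,\psi)=\varphi\,[(\vartheta,\vartheta')+o(1)]+O_L(V(D)^\rho),\qquad Y=1-e^{-L}+o(1).$$
Here $\vartheta_{\tau\tau}=\kappa e^\xi\vartheta$, with $\vartheta=1$ and $\vartheta_\tau=0$ initially. In terms of $\xi$, this reads $2(1-e^{-\xi})\vartheta''+\vartheta'=\kappa\vartheta$. Its solution is
$$
\vartheta=e^{\sigma\xi}\,{}_2F_1(-\sigma,-\sigma;\tfrac12;1-e^{-\xi}).
$$
Gauss's summation formula gives $e^{-\sigma\xi}(\vartheta,\vartheta')\to C_\sigma(1,\sigma)$ as $\xi\to\infty$. At $q=D-L$ it follows that
$$
\frac{(\theta,\psi)}{\Theta(q)}=\Lambda\big[(1,\sigma)+O(\delta_L)+o(1)\big]+O_L(e^{-(\rho-\sigma)q}), \tag{23}
$$
where $\delta_L\to0$ as $L\to\infty$.

**Stage 2: amplification.** Fix a small $\delta>0$ and continue inward while $\Lambda\Theta(q)\le\delta$. As long as $|Y-1|\le1/2$ and $|\psi|\le1$, equations (12) become (21) with $\ell=1+1/q$ and errors $O(V^\rho)$.

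Let $\lambda_\pm$ be the roots of $2\lambda^2+\ell\lambda=\kappa$. They satisfy
$$
\lambda_+=\sigma-\frac\mu q+O(q^{-2})=\frac{\Theta'}{\Theta}+O(q^{-2}),\qquad\lambda_-<0,\qquad\lambda_\pm'=O(q^{-2}).
$$
The correction $-\mu/q$ is not integrable, and it produces the power in (7). Write
$$\theta=\Theta(v_++v_-),\qquad\psi=\Theta(\lambda_+v_++\lambda_-v_-),$$
and put $g=q^{-2}+|Y-1|+\theta^2+\psi^2$. Then
$$
\begin{aligned}
v_+'&=O(g|v|)+O(e^{-(\rho-\sigma)q}),\\
v_-'&=(\lambda_--\lambda_+)v_-+O(g|v|)+O(e^{-(\rho-\sigma)q}),\\
(Y-1)'&=-\ell(Y-1)+O(\theta^2+V^\rho).
\end{aligned}
$$
The forcing decays because $\rho>\sigma$. This is why the errors of Lemma 1 do not hide the initial asymmetry.

Assume provisionally that $\int g\,d\xi\le1$. Gronwall's inequality and (23) give
$$|v|\lesssim\Lambda+C_Le^{-(\rho-\sigma)q}.$$
Hence $\sup(\theta^2+\psi^2)$ and $\int(\theta^2+\psi^2)\,d\xi$ are $O(\delta^2)+o(1)$. The equation for $Y$ then gives
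$$
\sup|Y-1|+\int g\,d\xi\lesssim e^{-L}+\delta^2+o(1).
$$
For large $L$ and small $\delta$, this improves all the provisional bounds. Integrating the equations for $v_\pm$ once more shows that (23) holds throughout Stage 2, with $O(\delta_L)$ replaced by $O(\delta_L+e^{-L}+\delta^2)$.

In particular:

$(*)$ *If $R\to\infty$, $D-R\to\infty$ and $\Lambda\Theta(R)\to0$, then the solitons reach $q=R$ during Stage 2.*

**Stage 3: the encounter.** Assume the hypotheses of Theorem 2. If $\varphi_0>0$, take $Q=D$ and start at $t=0$. The rescaled solution converges to $\mathcal O(\varphi_0)$ on bounded $\tau$-intervals, by continuous dependence.

If $\varphi_0=0$, define the large number $Q$ by $\Lambda\Theta(Q)=1$. Since $\Lambda\to\infty$ and $\Lambda\Theta(D)\to0$, both $Q$ and $D-Q$ tend to infinity. For fixed $y$, one has $\Lambda\Theta(Q+y)\to e^{-\sigma y}$.

By Stage 2 and Arzelà–Ascoli, every subsequence has a further subsequence converging, for large $y$, to a solution of (21) with $\ell=1$. Apply Stage 2 with $\delta=2e^{-\sigma y}$, pass to the limit, and then let $L\to\infty$. The limiting solution satisfies
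$$
|e^{\sigma y}(\theta,\psi)-(1,\sigma)|+|Y-1|\lesssim e^{-2\sigma y}.
$$
It is therefore $\mathcal O(0)$. After a time shift, continuous dependence extends the convergence to any bounded $\tau$-interval, including the encounter.

**Stage 4: escape.** Fix a small $\delta>0$. By Section III C, Stage 3 can be ended after the minimum of $y$, at a point where $e^{-y}\le\delta$ and the rescaled $(p,\Omega)$ is within $\delta$ of $(p_\infty,\Omega_\infty)$.

Continue while $(p,\Omega)/\sqrt{V(Q)}$ stays within $\sqrt\delta$ of $(p_\infty,\Omega_\infty)$. Then $\dot q\asymp\sqrt{V(Q)}$, and $X=V(q_*)\asymp V(Q)$ is constant, where
$$q_*=Q+y_*(\varphi_0)+o(1).$$
Also $|p|+|\Omega|\lesssim\dot q$ and $\int\bar V\,dt\lesssim X^{1/2-a/2}$. Gronwall's inequality applied to (13) gives
$$\|\eta\|^2\lesssim X^{3/2-3a}q^{C_1},$$
with $C_1\ge1$ depending only on $K$ and $\varphi_0$.

Take $c=a/(2C_1)$. Since $X\le e^{-q_*}$, the last two assumptions in (10) are strictly improved for $q\le e^{cq_*}$. The first is improved by (11). On this range, (12) gives
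$$
\int(|\dot p|+|\dot\Omega|)\,dt\lesssim\delta X^{1/2}+X^{1-3a/2}+q_*X^{1-4a}\lesssim(\delta+o(1))\sqrt{V(Q)}.
$$
This improves the assumption on $(p,\Omega)$. The solution therefore reaches $q(T)=e^{cq_*}$. Letting $\delta\to0$ shows that $(p,\Omega)(T)/\sqrt{V(Q)}\to(p_\infty,\Omega_\infty)$.

*Proof of Theorem 2.* By (11) and (12),
$$\dot r=p/\sqrt K+O(X^{1-2a}),\qquad\Delta=\Omega/(4\kappa K)+O(X^{1-2a}).$$
Furthermore, $V(Q)\simeq e^{y_*}V(q_*)$ and $\Theta(q_*)\simeq e^{-\sigma y_*}\Theta(Q)$. This proves (8), with
$$
b_1=\frac{p_\infty e^{y_*/2}}{\sqrt K},\qquad b_2=\frac{\Omega_\infty e^{y_*/2}}{4\kappa K},\qquad b_0=\begin{cases}\varphi_0e^{-\sigma y_*},&\varphi_0>0,\\B,&\varphi_0=0.\end{cases}
$$
The remaining assertions follow from Section III C. ∎

*Proof of Theorem 1.* If it fails for some $\nu$, there are counterexamples with $R\to\infty$, $D-R\to\infty$ and $c\to0$. Pass to a subsequence on which $\varphi\to\varphi_0$ and $\varphi/\varphi_{\rm cr}\to l\in[0,\infty]$. Necessarily $l\le1-\nu$ or $l\ge1+\nu$.

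If $l=0$, statement $(*)$ gives contact. If $l>0$, then $\varphi/\Theta(D)\to\infty$ and Theorem 2 applies. For $\varphi_0=0$ it gives $\Theta(q_*)/\Theta(R)\to1/l$, so $q_*<R$ when $l<1$ and $q_*>R$ when $l>1$. For $\varphi_0>0$, one has $l=\infty$ and $q_*=D+O(1)>R$. In each case the required conclusion holds eventually, a contradiction. ∎

## IV. Permanent binding of in-phase flat-top solitons

The decomposition (6) cannot follow a merger. For $\varphi=0$, however, a concentration-compactness argument in the spirit of Ref. [14] applies at all times.

**Theorem 3.** *Let $K$ be sufficiently close to $3/16$, let $d$ be sufficiently large, and let $\varphi=0$. Put $n_0=\int|\Psi_0|^2$. There is a finite radius $r_0=r_0(K,d)$ such that*
$$\int_{|x|<r_0}|\Psi(t,x)|^2\,dx\ge\tfrac56n_0\qquad\text{for all }t\in\mathbb R.$$

*Proof.* Let $H_{\min}(n)$ be the infimum of $H$ at norm $n$. It is continuous and concave, with $H_{\min}(0)=0$. For large $n$ it is attained by the soliton of that norm on the branch (2) [11,12]. On this branch $H_{\min}'=-K$, so (2) gives
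$$H_{\min}(n)=-\tfrac3{16}n+\big(\tfrac32n_1^{1/3}+o(1)\big)n^{2/3}.$$

Since $n_0=2N+O(\bar V)$, Taylor expansion gives $2H_{\min}(n_0/2)+Kn_0=2S(U_K)+O(\bar V^2)$. By (18), $S(\Psi_0)=2S(U_K)-2w(d)+O(\bar V^2)$. Hence $H(\Psi_0)<2H_{\min}(n_0/2)$ for large $d$.

Consider the concave function
$$\mathcal E(n)=H_{\min}(n)+2H_{\min}\big((n_0-n)/2\big).$$
We have $\mathcal E(0)>H(\Psi_0)$. For large $n_0$, also $\mathcal E(5n_0/6)>\mathcal E(0)$, because
$$(5/6)^{2/3}+2(1/12)^{2/3}>1.267>2^{1/3}.$$
Therefore $\min_{[0,5n_0/6]}\mathcal E>H(\Psi_0)$.

If the theorem fails, then for each large integer $k$ some $u=\Psi(t_k)$ has norm less than $5n_0/6$ in $|x|<k$. These functions are even and bounded in $H^1$. Consider the density $|\nabla u|^2+|u|^2+|u|^4+|u|^6$.

Some shell of unit thickness inside $k/2<|x|<k$ carries $O(1/k)$ of this density. So does the part outside $|x|=k/2$ of some slab $|x\cdot\mathbf n|<1$. The latter follows by averaging over unit vectors $\mathbf n$, since a given $x$ lies in the slab with probability $1/|x|$.

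Cut $u$ along this shell and slab with Lipschitz cutoffs. This produces a central piece of norm $n_k<5n_0/6$ and two congruent outer pieces. Both the norm and $H$ are additive up to $O(1/k)$. Thus $H(\Psi_0)\ge\mathcal E(n_k)-o(1)$, a contradiction. ∎

## V. Conclusion

For well-separated solitons satisfying (3), the phase shift that separates contact from rebound is given by (7). It decreases exponentially with the initial distance, at a rate fixed by the slope of $N(K)$. Above it, the rebound obeys (8), and the symmetry is broken for every fixed $\varphi\in(0,\pi)$. Nearly in-phase pairs follow a single limit orbit, which yields the laws (9). Exactly in-phase flat-top solitons never dissociate.

These results have three limitations.

1. Condition (3) is verified here only for $K$ near $3/16$. It has not been checked at $K=0.062$, and the asymptotic law is not claimed to be accurate at $d=10$.
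2. The rebound is followed to the scaled distance $e^{cq_*}$, not for infinite time.
3. Contact is not proved to end in a single soliton. Theorem 1 bounds the range of phases that can merge at the first encounter, while Theorem 3 gives permanent binding only at $\varphi=0$.

Removing the last two limitations, and treating $\kappa\ge1$, are natural extensions.

## References

[1] G. Burlak and B. A. Malomed, *Interactions of three-dimensional solitons in the cubic-quintic model*, arXiv:1805.09173.

[2] L. Khaykovich and B. A. Malomed, Phys. Rev. A **74**, 023607 (2006).

[3] M. O. D. Alotaibi, Y. O. A. Abughnheim, L. Al Sakkaf, and U. Al Khawaja, arXiv:2602.07762.

[4] V. I. Karpman and V. V. Solov'ev, Physica D **3**, 487 (1981).

[5] Y. Zhu and J. Yang, arXiv:nlin/0703028; Y. Zhu, R. Haberman, and J. Yang, arXiv:0802.3595.

[6] J. Holmer and Q. Lin, *Phase-driven interaction of widely separated nonlinear Schrödinger solitons*, arXiv:1108.4859.

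[7] T. V. Nguyen, arXiv:1611.08869.

[8] A. Moutinho, arXiv:2403.12336.

[9] Y. Martel, F. Merle, and T.-P. Tsai, Duke Math. J. **133**, 405 (2006).

[10] X. Zhang, J. Differential Equations **230**, 422 (2006).

[11] R. Killip, T. Oh, O. Pocovnicu, and M. Visan, Arch. Ration. Mech. Anal. **225**, 469 (2017); arXiv:1409.6734.

[12] M. Lewin and S. Rota Nodari, Calc. Var. Partial Differential Equations **59**, 197 (2020); arXiv:2006.02809.

[13] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[14] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 (1984).
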